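\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Generalized spin structures and the immersion bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
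Let $\alpha(n)$ be the number of ones in the binary expansion of $n$. Put $k_n=n-\alpha(n)$ if $n\equiv 1 \bmod 4$ and $k_n=n-\alpha(n)-1$ otherwise. For every $n\geq 2000$ we construct a closed simply connected $n$-manifold which is not spin, but on which every real vector bundle of rank less than $k_n$ is spin. Together with Cohen's immersion theorem, this determines to within one the least $r$ such that all closed orientable $n$-manifolds admit $\Spin^r$ structures. When $n\equiv 1\bmod 4$ the answer is exactly $n-\alpha(n)$. In those dimensions, embedding in an arbitrary spin manifold can require the same codimension as immersing in Euclidean space, and $\Spin(n-\alpha(n))$ has the smallest dimension among the compact gauge groups which allow spinors on all closed orientable $n$-manifolds. As an application, we bound from below the codimension needed to immerse a manifold in a pseudo-Riemannian manifold carrying a bundle of irreducible real Clifford modules.
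\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Spinor fields can be defined on an oriented $n$-manifold $M$ which is not spin, provided that they are charged under an auxiliary gauge group. If $G$ is a compact Lie group with a distinguished central element $-1$ of order two, the relevant notion is that of a \emph{$\Spin^G$ structure}: a reduction of the oriented frame bundle to $(\Spin(n)\times G)/\{\pm(1,1)\}$. For $G=\Spin(r)$ one speaks of a \emph{$\Spin^r$ structure} \cite{EH,AM}. Such a structure exists if and only if $M$ carries an oriented vector bundle $E$ of rank $r$ with $w_2(E)=w_2(M)$, and if and only if $M$ embeds with codimension $r$ in a spin manifold \cite[Proposition 3.2]{AM}. The values $r=1,2,3$ give spin, $\Spin^c$ and $\Spin^h$ (also called $\Spin^q$) structures. Lazaroiu and Shahbazi \cite{LS} proved that bundles of irreducible real Clifford modules are governed, in every dimension and signature, by these three structures and by non-orientable variants of them. The auxiliary bundle in their classification has rank at most three.

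One would like to know how large the auxiliary data must be when nothing is assumed about the manifold. In four dimensions this is the problem of universal spin structures studied in \cite{HP,BFF,AI}, and $G=\mathrm{U}(1)$ suffices. Albanese and Milivojevi\'c \cite{AM} showed that $r=3$ suffices for closed orientable manifolds of dimension at most seven, and that no fixed $r$ suffices in all dimensions. An upper bound comes from Cohen's solution of the immersion conjecture \cite{Cohen}: every closed $n$-manifold with $n>1$ immerses in $\R^{2n-\alpha(n)}$, so in the orientable case one can take for $E$ a normal bundle of rank $n-\alpha(n)$ (see \cite{AL}).

This upper bound looks wasteful. An immersion in Euclidean space prescribes the stable class of $E$, whereas a $\Spin^r$ structure prescribes only $w_1(E)$ and $w_2(E)$. If one prescribes only $w_1(E)$, a line bundle is enough. Moreover, the products of real projective spaces which show that Cohen's theorem is sharp embed in spin manifolds with codimension at most $3\alpha(n)$.

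We prove that the upper bound is nevertheless correct, up to an error of at most one. Set
\[
k_n=\begin{cases} n-\alpha(n) & \text{if } n\equiv 1 \bmod 4,\\ n-\alpha(n)-1 & \text{otherwise.}\end{cases}
\]
The main result, Theorem \ref{thm:main}, implies the following.

\medskip
\noindent\emph{For every $n\geq 2000$ there is a closed simply connected $n$-manifold which is not spin, but on which every real vector bundle of rank less than $k_n$ is spin.}
\medskip

Table \ref{table} lists the consequences for $\Spin^r$ structures and for embeddings in spin manifolds. The same manifolds also constrain all other gauge groups. We show in Theorem \ref{thm:gauge} that they admit a $\Spin^G$ structure only if $\dim G\geq \dim\Spin(k_n)$. For $n\equiv 1\bmod 4$, the group $\Spin(n-\alpha(n))$ is therefore a universal gauge group of minimal dimension.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
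\hline
$n\geq 2000$ & orientable manifolds & all manifolds\\
\hline\hline
$n\equiv 1 \bmod 4$ & $n-\alpha(n)$ & $n-\alpha(n)$\\
\hline
$n\equiv 0\bmod 4$, $\alpha(n)\geq 2$ & $n-\alpha(n)-1$ or $n-\alpha(n)$ & $n-\alpha(n)$\\
\hline
all other $n$ & $n-\alpha(n)-1$ or $n-\alpha(n)$ & $n-\alpha(n)-1$ or $n-\alpha(n)$\\
\hline
\end{tabular}
\caption{The least $r$ such that every closed $n$-manifold of the given class embeds with codimension $r$ in a spin manifold. In the orientable case, this is the least $r$ for which $\Spin^r$ structures always exist.}
\label{table}
\end{table}

The method is to build a manifold with very few vector bundles. We use surgery to make $M$ highly connected over the product of two spaces. The first is the universal cover of $\Omega^2S^3$, which carries the normal bundle. The second is an Eilenberg--MacLane space $K(\Z/2,j)$, which carries a class pairing non-trivially with the normal Stiefel--Whitney class of degree $k_n$. The second factor is invisible to K-theory. A quantitative form of this fact shows that every bundle on $M$ has the Stiefel--Whitney classes of a bundle pulled back from the first factor. A computation with Steenrod operations then shows that the non-zero pairing persists when any spin bundle is added to the normal bundle.

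Two questions remain open. We do not decide between the two values in the undetermined entries of Table \ref{table}, and our argument does not reach small dimensions. No effort was made to optimize the constant $2000$.

Section \ref{sec:homology} contains the computation with Steenrod operations, and Section \ref{sec:K} contains the estimates in K-theory. In Section \ref{sec:manifolds} we construct the manifolds and prove the main theorem. Section \ref{sec:structures} treats $\Spin^r$ and $\Spin^G$ structures, and Section \ref{sec:pinor} gives the application to real pinor bundles. Section \ref{sec:relation} compares our arguments with the literature. A simplicial resolution used in Section \ref{sec:K} is described in the appendix.

\subsection*{Notations and conventions}

Manifolds are smooth and connected. Homology and cohomology have coefficients in $\F$ unless others are shown. We write $Z^{(m)}$ for the $m$-skeleton of a CW complex $Z$. The spaces $\Omega^2S^3$, its universal cover and $K(\Z/2,j)$ are given CW structures with finite skeleta, and products carry the product structure. A map is \emph{$N$-connected} if it is bijective on $\pi_i$ for $i<N$ and surjective on $\pi_N$. Stable vector bundles are identified with maps to $BO$ and written additively, and $\nu_M$ is the stable normal bundle of $M$. A bundle is \emph{spin} if its classes $w_1$ and $w_2$ vanish. When an inhomogeneous cohomology class is evaluated on a homology class, only the component of the correct degree contributes. The antipode of the Steenrod algebra is denoted by $\chi$.

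\section{The homology of $\Omega^2S^3$ and separated monomials}\label{sec:homology}

In this section we single out homology classes of $\Omega^2S^3$ on which the Stiefel--Whitney classes of all spin bundles vanish. We then show that these are the classes which arise from manifolds in the degrees of interest.

\subsection{Primitive classes in the homology of $BO$}

For a space or spectrum $Z$, let $T^m:H_d(Z)\to H_{d-m}(Z)$ be dual to $\chi(\Sq^m)$, and put $T=\sum_{m\geq 0}T^m$. By the Cartan formula, $T$ preserves coproducts and Pontryagin products. Since $H^*(BO)=\F[w_1,w_2,\dots]$, the coalgebra $H_*(BO)$ has exactly one non-zero primitive element $p_d$ in each degree $d\geq 1$, and $\la w_d,p_d\ra=1$.

\begin{lemma}\label{lem:primitive}
For $0\leq m<d$ we have
\[
T^mp_d=\binom{d+m-1}{m}\,p_{d-m}.
\]
Thus $T^mp_d\neq0$ if and only if the binary expansions of $m$ and $d-1$ have no one in the same position. In particular, if $D$ is a power of two and $D<d<2D$, then $T^{2D-d}p_d\neq 0$.
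\end{lemma}

\begin{proof}
The class $T^mp_d$ is primitive, so we need the coefficient of $w_d$ in $\chi(\Sq^m)w_{d-m}$ modulo decomposables. By Wu's formula, $\Sq^iw_e\equiv\binom{e-1}{i}w_{e+i}$ modulo decomposables. Hence $w_e$ transforms like $t^{e-1}\in H^*(\RP^\infty)=\F[t]$. The series $y=\chi(\Sq)t$ satisfies $y+y^2=t$, so $dt=dy$. The required coefficient is that of $t^{d-1}$ in $y^{d-m-1}$, namely
\[
\mathrm{Res}\,\frac{y^{d-m-1}}{t^{d}}\,dt=\mathrm{Res}\,\frac{dy}{y^{m+1}(1+y)^{d}}=\binom{d+m-1}{m}\bmod 2 .
\]
The second statement follows from Lucas' theorem. For the third, note that $m=2D-d$ satisfies $0<m<d$ and $m+(d-1)=2D-1$.
\end{proof}

\subsection{The space $\Omega^2S^3$}

Let $B=\Omega^2S^3$, let $\tB$ be its universal cover, and let $\gamma:B\to BO$ be the double loop map which extends the non-trivial map $S^1\to BO$. We also write $\gamma$ for its pullback to $\tB$. We use the following known facts.

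\begin{enumerate}
\item[(B1)] The Pontryagin ring $H_*(B)$ is the polynomial ring $\F[x_1,x_2,\dots]$ on primitive classes $x_a$ of degree $2^a-1$ \cite{CLM}. There is a splitting $B\simeq S^1\times \tB$, and $H_*(\tB)$ is the subring $\F[x_1^2,x_2,x_3,\dots]$.
\item[(B2)] The Thom spectrum of $\gamma$ over $B$ is $H\F$. The Thom spectrum of $\gamma$ over $\tB$ becomes $H\Z_{(2)}$ after localization at $2$. In both cases the equivalence is given by the Thom class \cite{Mahowald,CMT}.
\item[(B3)] There is a stable splitting $\Sigma^\infty B\simeq\bigvee_{r\geq1}D_r$, where $D_r$ has cells only in dimensions $r,\dots,2r-1$ \cite{Snaith,BP}.
\end{enumerate}

By (B2) and the Thom isomorphism, $\gamma_*$ is injective on homology. It therefore sends the primitive class $x_a^{2^e}$ to $p_{2^e(2^a-1)}$. Lemma \ref{lem:primitive} now gives
\begin{equation}\label{eq:T}
Tx_1=x_1,\qquad Tx_a=x_a+x_{a-1}^2\quad(a\geq2).
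\end{equation}

\begin{defn}
The \emph{length} of a monomial in the $x_a$ is its number of factors, counted with multiplicity. Its \emph{weight} is defined additively by giving $x_a$ the weight $2^a$, so that weight equals degree plus length. A monomial is \emph{separated} if it can be written as $y_1\cdots y_s$, where:
\begin{enumerate}
\item[(a)] each $y_i$ is either $x_a$ with $a\geq2$ or $x_a^2$ with $a\geq1$;
\item[(b)] at most one $y_i$ is a square;
\item[(c)] the weights of the $y_i$ are pairwise distinct.
\end{enumerate}
\end{defn}

Separated monomials lie in $H_*(\tB)$, and every subproduct of $y_1\cdots y_s$ is again separated. Since the $y_i$ are primitive, the coproduct is
\begin{equation}\label{eq:coproduct}
\Delta(y_1\cdots y_s)=\sum_{I\subset\{1,\dots,s\}}y_I\otimes y_{I^c},\qquad y_I=\prod_{i\in I}y_i .
\end{equation}

\subsection{Spin bundles on $\tB$}

\begin{prop}\label{prop:rigid}
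Let $\xi:\tB\to BO$ be a stable bundle with $w_2(\xi)=0$, and let $\zeta$ be a separated monomial of positive degree. Then $\xi_*\zeta=0$, and
\[
\la w(\gamma+\xi),\zeta\ra=\la w(\gamma),\zeta\ra .
\]
\end{prop}

\begin{proof}
The second assertion follows from the first, by \eqref{eq:coproduct} and the Whitney formula. We prove the first in three steps. The map $\xi_*$ need not be multiplicative; we use only that it preserves coproducts and commutes with $T$.

\emph{Step 1: powers of $x_1^2$.} Put $x=x_1^2$ and $y=x_2$, and let $C$ be the span of the classes $x^i$ and $x^iy$ for $i\geq0$. It is a subcoalgebra which is zero in degree one and one-dimensional in every other degree. By \eqref{eq:T},
\[
T(x^i)=x^i,\qquad T(x^iy)=x^iy+x^{i+1}.
\]
We claim that $\xi_*$ vanishes on $C$ in positive degrees. Otherwise let $h\in C$ have the least positive degree $d$ for which $\xi_*h\neq0$. By minimality, $\xi_*h$ is primitive, hence equal to $p_d$, and $T^mp_d=0$ for $0<m<d$. By Lemma \ref{lem:primitive}, $d$ is a power of two. Since $w_2(\xi)=0$, we have $d\geq4$, and $h=x^{d/2}$.

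Consider $h'=x^{d/2-1}y$, of degree $d+1$. Every tensor factor in its reduced coproduct has degree between $2$ and $d-1$, so $\xi_*h'$ is primitive. It is non-zero because $T^1h'=h$. Thus $\xi_*h'=p_{d+1}$. But $T^2h'=0$, whereas $T^2p_{d+1}\neq0$ by Lemma \ref{lem:primitive}. This contradiction proves the claim.

\emph{Step 2: primitive classes.} We show by induction on $a$ that $\xi_*(x_a^{2^e})=0$ whenever $a+e\geq2$. The case $a=1$ is Step 1. For $a\geq2$, the class $\xi_*(x_a^{2^e})$ is a multiple of $p_d$, where $d=2^e(2^a-1)$. It is annihilated by $T^{2^e}$, by the inductive hypothesis and the identity $T^{2^e}(x_a^{2^e})=x_{a-1}^{2^{e+1}}$. On the other hand $T^{2^e}p_d\neq0$, since the digit of $2^e$ in $d-1$ is zero. Hence the multiple is zero.

\emph{Step 3: products.} Let $\zeta=y_1\cdots y_s$. The case $s=1$ is Step 2, so let $s\geq2$ and argue by induction on $s$. Let $d$, $\ell$ and $W=d+\ell$ be the degree, length and weight of $\zeta$. By \eqref{eq:coproduct} and the inductive hypothesis, $\xi_*\zeta$ is a multiple of $p_d$.

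Order the factors so that $y_1$ has the largest weight $D$. The weights are distinct powers of two, so $d<W<2D$. Also $d>D$. Indeed, either $y_1$ has degree $D-1$ and $y_2$ has degree at least $2$, or $y_1$ is a square of degree $D-2$ and $y_2$ has degree at least $3$. Put
\[
m=2D-d=(2D-W)+\ell>\ell .
\]
Then $T^mp_d\neq0$ by Lemma \ref{lem:primitive}. However $T^m\zeta=0$, because by \eqref{eq:T} the operator $T$ lowers the degree of each of the $\ell$ factors $x_a$ by at most one. Hence $\xi_*\zeta=0$.
\end{proof}

\subsection{Homology classes coming from manifolds}

Let $M$ be a closed $n$-manifold and let $U$ be the Thom class of $\nu_M$. Write $\int$ for evaluation on the top homology class of the Thom spectrum of $\nu_M$. This class is spherical, so $\int\Sq(c)=\int\chi(\Sq)(c)=\int c$ for every cohomology class $c$ of the Thom spectrum. In particular $\int\Sq(U)\,u=\int U\,\chi(\Sq)u$ for $u\in H^*(M)$, which is the familiar identity
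\begin{equation}\label{eq:Wu}
\la w(\nu_M)\,u,[M]\ra=\la\chi(\Sq)u,[M]\ra .
\end{equation}

\begin{lemma}\label{lem:length}
Let $f:M\to B$ satisfy $f^*\gamma=\nu_M$, and let $u\in H^j(M)$. Then $f_*([M]\cap u)$ is a sum of monomials of length at most $j$.
\end{lemma}

\begin{proof}
Use the Thom isomorphism to transport $T$ from the Thom spectrum of $\gamma$ to an operator $T_\gamma$ on $H_*(B)$. It is a ring endomorphism because $\gamma$ is an H-map.

A primitive class $h$ of degree $d$ annihilates products of classes of positive degree. Hence $T^m_\gamma h=T^mh$ for $m<d$. In the remaining case $m=d$ we have $T^1_\gamma x_1=\la w_1(\gamma),x_1\ra=1$. For $d=2^a-1\geq3$, the relation $\chi(\Sq^d)=\chi(\Sq^{d-1})\Sq^1$ gives $T_\gamma^dx_a=\la w_1(\gamma),T_\gamma^{d-1}x_a\ra=0$. Thus
\[
T_\gamma x_a=x_a+x_{a-1}^2\quad(a\geq1),\qquad\text{where }x_0=1 .
\]
Let $h\neq0$ be a homogeneous polynomial, and let $\ell$ be the maximal length of its monomials. Then $T^\ell_\gamma h$ is obtained from the monomials of length $\ell$ by the substitution $x_a\mapsto x_{a-1}^2$. This substitution is injective on monomials of a fixed length, so $T^\ell_\gamma h\neq0$.

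For $c\in H^*(M)$ we have
\[
\int\chi(\Sq)(cU)\,u=\int\chi(\Sq)(cU\cdot\Sq\, u)=\int cU\cdot\Sq\, u .
\]
This says that $T_\gamma^m f_*([M]\cap u)=f_*([M]\cap\Sq^mu)$, which vanishes for $m>j$. Hence $\ell\leq j$ for $h=f_*([M]\cap u)$.
\end{proof}

\begin{cor}\label{cor:separated}
In Lemma \ref{lem:length}, let $n\geq4$ and put $k=n-j$. Assume that either
\begin{enumerate}
\item[(i)] $f$ lifts to $\tB$ and $k=k_n$, or
\item[(ii)] $n\equiv0\bmod4$ and $k=n-\alpha(n)$.
\end{enumerate}
Then $f_*([M]\cap u)$ is a sum of separated monomials.
\end{cor}

\begin{proof}
Let $\zeta$ be a monomial which occurs, of length $\ell\leq j$ and weight $W=k+\ell\leq n$. Since $W$ is a sum of $\ell$ powers of two, $\ell\geq\alpha(W)$. Thus $k\leq\rho(W)$, where $\rho(W)=W-\alpha(W)$ is the exponent of $2$ in $W!$. The function $\rho$ is non-decreasing. It increases by at least $1$ between consecutive even numbers, and by at least $3$ between consecutive multiples of four. Put $n'=4\lfloor n/4\rfloor$.

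In case (i), $W$ is divisible by four because $x_1$ occurs to an even power. We have $k=\rho(n')$ if $n\neq n'$, and $k=\rho(n')-1$ if $n=n'$. In case (ii), $W$ is even and $k=\rho(n')$. In both cases it follows that $W=n'$, and that $\ell=n'-k$ equals $\alpha(n')$ or $\alpha(n')+1$.

If $\ell=\alpha(n')$, the weights of the factors of $\zeta$ are the terms of the binary expansion of $n'$. They are distinct and at least four, so $\zeta$ is separated. If $\ell=\alpha(n')+1$, two factors coincide. Grouping them into a square gives $\alpha(n')$ factors whose weights are powers of two with sum $n'$, and the same conclusion follows.
\end{proof}

\section{Real K-theory of skeleta}\label{sec:K}

Anderson and Hodgkin \cite{AH} proved that $K(\Z/2,j)$ has trivial reduced K-theory for $j\geq2$. Our manifolds will contain only a finite skeleton of this space. We therefore need an effective version of their theorem, with a bound independent of $j$. Let $v\in\pi_2ku$ and $\beta\in\pi_8ko$ be the Bott classes of connective complex and real K-theory. In this section, generalized homology groups are reduced.

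\subsection{Nilpotence of the Bott class}

\begin{defn}
The \emph{height} $\hgt(Z)$ of a spectrum or pointed complex $Z$ is the least $e\geq 0$ such that multiplication by $v^e$ on $ku\wedge Z$ is null as a map of $ku$-modules. If there is no such $e$, the height is infinite.
\end{defn}

\begin{lemma}\label{lem:height}
The following statements hold.
\begin{enumerate}
\item[(a)] $\hgt(Z\wedge Z')\leq\hgt(Z)$ and $\hgt(\bigvee_iZ_i)\leq\sup_i\hgt(Z_i)$.
\item[(b)] If $Z'\to Z\to Z''$ is a cofibre sequence, then $\hgt(Z)\leq\hgt(Z')+\hgt(Z'')$.
\item[(c)] If $v^e$ annihilates $ku_*(Z)$, then $\hgt(Z)\leq3e$.
\item[(d)] If $\hgt(Z)\leq4e$, then multiplication by $\beta^{3e}$ on $ko\wedge Z$ is null.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. In (b), multiplication by $v^{\hgt(Z'')}$ on $ku\wedge Z$ factors through $ku\wedge Z'$, where $v^{\hgt(Z')}$ is null.

Part (c) is a case of the ghost lemma \cite{Christensen}. Call a map of $ku$-modules a ghost if it is zero on homotopy groups. Starting from $N_0=ku\wedge Z$, let $N_{i+1}$ be the cofibre of a map from a free module to $N_i$ which is onto on homotopy groups. Every ghost out of $N_i$ factors through $N_{i+1}$. Since $\Z[v]$ has global dimension two, $\pi_*N_2$ is projective, so every ghost out of $N_2$ is null. Hence a composite of three ghosts out of $N_0$ is null.

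For (d), use Wood's cofibre sequence of $ko$-modules $\Sigma ko\xrightarrow{\eta}ko\to ku$, in which $\beta$ acts on $ku$ as $v^4$. The hypothesis implies that $\beta^e=\eta\circ g$ on $ko\wedge Z$ for some $ko$-module map $g$. Then $\beta^{3e}=\eta^3g^3$, and $\eta^3=0$ in $\pi_3ko$.
\end{proof}

\begin{lemma}\label{lem:A}
There is a simply connected complex $A$ with $H_2(A)=\F$ and $\hgt(A)\leq6$.
\end{lemma}

\begin{proof}
Let $P=\RP^\infty$, and let $A$ be the mapping cone of the Hopf construction $\Sigma(P\wedge P)\to\Sigma P$ on the multiplication of $P$. It is simply connected and $H_2(A)=\F$. Stably, $A$ is the suspension of the cofibre of the map $\mu:P\wedge P\to P$ induced by the multiplication.

We use the calculation of Ossa \cite{Ossa,JW}, in the form given in \cite[Corollary 2.5, Example 2.9 and Lemma 2.10]{BMSS}:
\begin{itemize}
\item $ku_*(P)$ is concentrated in odd degrees, $ku_{2i-1}(P)\cong\Z/2^i$, and $v$ acts injectively;
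\item the even part of $ku_*(P\wedge P)$ injects into mod $2$ homology, and so is annihilated by $v$;
\item $ku_{2i-1}(P\wedge P)\cong\Z/2^{i-1}$, and $\mu_*$ is injective on this group.
\end{itemize}
The image of $\mu_*$ is thus $v\cdot ku_*(P)$, and its kernel is the even part of $ku_*(P\wedge P)$. So $v$ annihilates both the kernel and the cokernel of $\mu_*$, and $v^2$ annihilates $ku_*(A)$. Now apply Lemma \ref{lem:height}(c).
\end{proof}

\subsection{Skeleta of Eilenberg--MacLane spaces}

\begin{prop}\label{prop:acyclic}
Let $X=K(\Z/2,j)$ with $j\geq2$, and let $m$ be a positive even integer. For every finite pointed complex $Z$, the restriction map
\[
\widetilde{KO}{}^0\big(Z\wedge X^{(37m+1)}\big)\longrightarrow\widetilde{KO}{}^0\big(Z\wedge X^{(m)}\big)
\]
is zero.
\end{prop}

\begin{proof}
Put $A_j=\Sigma^{j-2}A$, and let $\F[A_j]$ be the reduced free simplicial $\F$-vector space on $A_j$. It is a product of Eilenberg--MacLane spaces with homotopy groups $\widetilde H_*(A_j)$, so $X$ is a retract of it.

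By Lemma \ref{lem:resolution}, $\F[A_j]$ has, up to homotopy equivalence, a filtration $*=F_{-1}\subset F_0\subset F_1\subset\cdots$ with $F_c/F_{c-1}\simeq\Sigma^cW_c$, where $W_c$ is a wedge of finite cartesian powers of $A_j$. Each such power splits stably as a wedge of smash powers of $A_j$. Lemmas \ref{lem:height}(a) and \ref{lem:A} give $\hgt(W_c)\leq6$. By Lemma \ref{lem:height}(b), $\hgt(F_{m-2})\leq6m$. Lemma \ref{lem:height}(d), with $e=3m/2$, shows that $\beta^{9m/2}$ is null on $ko\wedge F_{m-2}$.

Since $W_c$ is simply connected, the quotient of $\F[A_j]$ by $F_{m-2}$ is $m$-connected. Hence the inclusion $i:X^{(m)}\to X$ factors stably through $F_{m-2}$, and the map
\[
\beta^{9m/2}\wedge i:\ S^{36m}\wedge X^{(m)}\longrightarrow ko\wedge X
\]
is null. Its source has dimension at most $37m$, so it is already null as a map to $ko\wedge X^{(37m+1)}$. After inverting $\beta$, we find that
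\[
KO\wedge X^{(m)}\longrightarrow KO\wedge X^{(37m+1)}
\]
is null as a map of $KO$-modules. Smashing with $Z$ and taking $KO$-module maps to $KO$ gives the claim.
\end{proof}

\subsection{Skeleta of $\Omega^2S^3$}

\begin{lemma}\label{lem:extend}
Let $B'$ be $B$ or $\tB$, and let $m\geq1$. For every stable bundle on $B'^{(2m)}$ there is a stable bundle on $B'$ with the same restriction to $B'^{(m)}$.
\end{lemma}

\begin{proof}
It suffices to find a stable map $B'\to B'^{(2m)}$ whose restriction to $B'^{(m)}$ is homotopic to the inclusion. For $B'=B$, consider the idempotent which projects onto $D_1\vee\dots\vee D_m$ in (B3). This summand has dimension less than $2m$, so the idempotent factors through $B^{(2m)}$. The complementary summand is $m$-connected, so on $B^{(m)}$ the idempotent is homotopic to the inclusion. The homotopy can be compressed into $B^{(2m)}$ because $2m>m$. For $B'=\tB$, compose with cellular maps $\tB\to B\to\tB$ which exhibit $\tB$ as a homotopy retract of $B$.
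\end{proof}

\section{Manifolds on which all bundles of small rank are spin}\label{sec:manifolds}

We now combine the previous two sections. Besides surgery below the middle dimension, we need two published results.

\begin{enumerate}
\item[(S)] If a real vector bundle is stably trivial over the $8t$-skeleton of its base, then its classes $w_i$ vanish for $0<i<16^t$. This is part of Stong's computation of the cohomology of the $8t$-connected cover of $BO$ \cite{Stong}.
\item[(O)] The largest $i$ for which some closed orientable $n$-manifold has $w_i(\nu_M)\neq0$ is $i=k_n$. This goes back to Massey and Peterson \cite{MP}; see \cite[Theorem 1.1]{DW} for this formulation.
\end{enumerate}

\subsection{Stiefel--Whitney classes of arbitrary bundles}

\begin{prop}\label{prop:few}
Let $n\geq2000$ and $j\geq2$. Let $B'$ be $B$ or $\tB$, and let $X=K(\Z/2,j)$. Suppose that $M$ is a closed $n$-manifold and that $(f,g):M\to B'\times X$ is $\lfloor n/2\rfloor$-connected. Then for every stable bundle $E$ on $M$ there is a stable bundle $\xi$ on $B'$ such that
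\[
w(E)=f^*w(\xi).
\]
\end{prop}

\begin{proof}
Let $t$ be the least integer with $16^t>n$. Put $m=8t$, $N=\lfloor n/2\rfloor$ and $Y=B'\times X$. Then
\[
N\geq38m+1=304t+1 .
\]
Indeed, for $t=3$ we have $N\geq1000$, and for $t\geq4$ we have $N\geq16^{t-1}/2$.

Since $(f,g)$ is $N$-connected, the inclusion of $Y^{(N)}$ lifts up to homotopy to a map $\sigma:Y^{(N)}\to M$. The complex $Y^{(N)}$ contains both $B'^{(2m)}\times *$ and $B'^{(m)}\times X^{(37m+1)}$. By Lemma \ref{lem:extend}, there is a stable bundle $\xi$ on $B'$ which agrees with $\sigma^*E$ on $B'^{(m)}\times*$. The restriction of $\sigma^*(E-f^*\xi)$ to $B'^{(m)}\times X^{(37m+1)}$ then comes from the quotient $B'^{(m)}_+\wedge X^{(37m+1)}$. By Proposition \ref{prop:acyclic}, it vanishes on $B'^{(m)}\times X^{(m)}$, and hence on $Y^{(m)}$.

The restriction of $\sigma$ to $Y^{(m)}$ is $m$-connected, so the inclusion of $M^{(m)}$ in $M$ factors through it up to homotopy. Thus $E-f^*\xi$ is stably trivial over $M^{(m)}$. Since $16^t>n$, statement (S) gives $w(E-f^*\xi)=1$.
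\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $n\geq2000$.
\begin{enumerate}
\item There is a closed simply connected $n$-manifold $M_n$ with $w_2(M_n)\neq0$ such that every real vector bundle $E$ on $M_n$ satisfies
\[
w_2(E)\neq0\quad\Longrightarrow\quad w_{k_n}(E)\neq0 .
\]
In particular, every vector bundle on $M_n$ of rank less than $k_n$ is spin.
\item If $n$ is divisible by four and is not a power of two, there is a closed $n$-manifold $M'_n$ such that $w_{n-\alpha(n)}(E)\neq0$ whenever $TM'_n\oplus E$ is spin.
\end{enumerate}
\end{thm}

\begin{proof}
We treat both cases together. In case 1, put $k=k_n$, $B'=\tB$ and $R=\Z$. In case 2, put $k=n-\alpha(n)$, $B'=B$ and $R=\F$. In both cases $j=n-k$ is at least two. Let $X=K(\Z/2,j)$, with fundamental class $\iota$.

\emph{Construction.} There is a closed $R$-oriented $n$-manifold $M_0$ with $w_k(\nu_{M_0})\neq0$. In case 1 this is (O). In case 2 one takes the product of the spaces $\RP^{2^a}$, where $2^a$ runs over the binary expansion of $n$. By Poincar\'e duality there is a map $g_0:M_0\to X$ with $\la w_k(\nu_{M_0})\,g_0^*\iota,[M_0]\ra=1$. By \eqref{eq:Wu}, the class $h=g_{0*}[M_0]\in \widetilde H_n(X;R)$ satisfies
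\[
\la\chi(\Sq^k)\iota,h\ra=1 .
\]

The reduced integral homology groups of $X$ are finite $2$-groups. Hence (B2) identifies $\widetilde H_n(X;R)$ with the reduced bordism group of closed $n$-manifolds mapping to $X$ whose stable normal bundle is lifted through $\gamma:B'\to BO$. So there are a closed $n$-manifold $M$ and a map $(f,g):M\to B'\times X$ with $f^*\gamma=\nu_M$ and $g_*[M]=h$. The target is connected and has finite skeleta. By surgery below the middle dimension \cite[\S3]{Kreck}, we can arrange, within the same bordism class, that $(f,g)$ is $\lfloor n/2\rfloor$-connected. Put $z=[M]\cap g^*\iota\in H_k(M)$. Using \eqref{eq:Wu} again,
\begin{equation}\label{eq:one}
\la w(\gamma),f_*z\ra=\la w_k(\nu_M),z\ra=\la\chi(\Sq^k)\iota,h\ra=1 .
\end{equation}

\emph{Bundles $E$ for which $TM\oplus E$ is spin.} Apply Proposition \ref{prop:few} to $E-\nu_M$. This gives a stable bundle $\xi$ on $B'$ with $w(E)=f^*w(\gamma+\xi)$. Since $E-\nu_M$ is spin and $f^*$ is injective in degrees at most two, $\xi$ is spin. By Corollary \ref{cor:separated}, $f_*z$ is a sum of separated monomials. Proposition \ref{prop:rigid}, applied to the pullback of $\xi$ to $\tB$, and equation \eqref{eq:one} give
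\[
\la w_k(E),z\ra=\la w(\gamma+\xi),f_*z\ra=\la w(\gamma),f_*z\ra=1 .
\]
Hence $w_k(E)\neq0$. This proves part 2, with $M'_n=M$.

\emph{End of the proof of part 1.} Here $M_n=M$ is simply connected, because $\tB\times X$ is. The group $H_2(\tB)$ is spanned by $x_1^2$, and $\gamma_*x_1^2=p_2$. Thus $H^2(\tB)=\{0,w_2(\gamma)\}$, and $w_2(M)=f^*w_2(\gamma)\neq0$. By Proposition \ref{prop:few}, the class $w_2(E)$ of any bundle $E$ lies in $f^*H^2(\tB)=\{0,w_2(M)\}$. So if $w_2(E)\neq0$, then $TM\oplus E$ is spin, and $w_k(E)\neq0$ by the previous paragraph.
\end{proof}

\begin{remark}
Powers of two are excluded in part 2 because they give $j=1$. The space $K(\Z/2,1)$ has non-trivial K-theory, and Proposition \ref{prop:acyclic} fails for it.
\end{remark}

\section{The size of generalized spin structures}\label{sec:structures}

We now apply Theorem \ref{thm:main}, first to the groups $\Spin(r)$ and then to arbitrary compact gauge groups.

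\subsection{$\Spin^r$ structures and embeddings in spin manifolds}

\begin{defn}
Let $r(n)$ be the least $r$ such that every closed $n$-manifold embeds in a spin manifold of dimension $n+r$. Let $r^+(n)$ be the corresponding number for closed orientable $n$-manifolds.
\end{defn}

For $n\geq4$, the number $r^+(n)$ is also the least $r$ such that every closed orientable $n$-manifold admits a $\Spin^r$ structure. In the terminology of \cite{AL}, it is the largest spin type of a closed orientable $n$-manifold.

\begin{thm}\label{thm:codim}
For $n\geq2000$ we have
\[
n-\alpha(n)-1\ \leq\ r^+(n)\ \leq\ r(n)\ \leq\ n-\alpha(n).
\]
If $n\equiv1\bmod4$, then $r^+(n)=r(n)=n-\alpha(n)$. If $n$ is divisible by four and is not a power of two, then $r(n)=n-\alpha(n)$.
\end{thm}

\begin{proof}
By \cite{Cohen}, a closed $n$-manifold immerses in Euclidean space with a normal bundle of rank $n-\alpha(n)$. It embeds in the total space of that bundle, which is spin. This gives the upper bound. Conversely, if $E$ is the normal bundle of an immersion of $M$ in a spin manifold, then $TM\oplus E$ is spin. Part 1 of Theorem \ref{thm:main} therefore gives $r^+(n)\geq k_n$, and part 2 gives $r(n)\geq n-\alpha(n)$ in the dimensions to which it applies.
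\end{proof}

\subsection{Arbitrary gauge groups}

Let $G$ be a compact Lie group with a central element $-1$ of order two. A $\Spin^G$ structure on $M$ induces a principal $G/\{\pm1\}$-bundle whose obstruction to lifting to $G$ equals $w_2(M)$. This obstruction need not be the class $w_2$ of any associated vector bundle, so we also have to control projective bundles.

\begin{lemma}\label{lem:projective}
Let $M_n$ be the manifold constructed in the proof of Theorem \ref{thm:main}. Then $\pi_2(M_n)$ has exponent two. If a principal $\PU(r)$-bundle on $M_n$ is non-trivial over some sphere $S^2\to M_n$, then $2^{\lfloor n/6\rfloor}$ divides $r$.
\end{lemma}

\begin{proof}
The manifold $M_n$ has an $\lfloor n/2\rfloor$-connected map to the H-space $Y=\tB\times K(\Z/2,j)$. Since $\pi_2(\tB)=\pi_4(S^3)=\Z/2$, the group $\pi_2(M_n)=\pi_2(Y)$ has exponent two.

The given sphere therefore extends to a map from the Moore space $\Theta=S^2\cup_2e^3$ to $Y$. Put $q=\lfloor n/6\rfloor$, and multiply $q$ copies of this map to obtain $\Theta^q\to Y$. Since $3q\leq\lfloor n/2\rfloor$, the product lifts to $M_n$. Let $Q$ be the pullback of the $\PU(r)$-bundle to $\Theta^q$. It is non-trivial over the $2$-sphere in each factor.

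Let $\delta$ generate $H^3(\Theta;\Z)=\Z/2$. The Dixmier--Douady class of $Q$ restricts to $\delta$ on each factor. Otherwise $Q$ would lift to $\mathrm U(r)$ on that factor, and the lift would be trivial over $S^2$ because $H^2(\Theta;\Z)=0$. Since $H^3(\Theta^q;\Z)=(\Z/2)^q$, the class of $Q$ is the sum $\delta_1+\dots+\delta_q$ of the pullbacks of $\delta$.

In the Atiyah--Hirzebruch spectral sequence for the $\delta$-twisted K-theory of $\Theta$ we have $d_3(1)=\delta$ \cite{AS}. Hence $K^1(\Theta;\delta)=0$, and $K^0(\Theta;\delta)\cong\Z$ is generated by a class of rank two. By the K\"unneth theorem \cite{Schochet}, the group $K^0(\Theta^q;\delta_1+\dots+\delta_q)$ is generated by the external product of these classes, which has rank $2^q$. The bundle $Q$ defines an element of rank $r$ in this group, so $2^q$ divides $r$.
\end{proof}

\begin{thm}\label{thm:gauge}
Let $n\geq2000$, and suppose that $M_n$ admits a $\Spin^G$ structure. Then the Lie algebra of $G$ has a simple ideal of one of the following kinds:
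\begin{enumerate}
\item[(a)] $\mathfrak{so}(r)$ with $r\geq k_n$;
\item[(b)] $\mathfrak{su}(r)$, $\mathfrak{sp}(r/2)$ or $\mathfrak{so}(r)$, with $r$ divisible by $2^{\lfloor n/6\rfloor}$.
\end{enumerate}
In particular, $G$ has rank at least $\lfloor k_n/2\rfloor$ and dimension at least $k_n(k_n-1)/2$. Equality of dimensions holds only if its Lie algebra is $\mathfrak{so}(k_n)$.
\end{thm}

\begin{proof}
Since $M_n$ is simply connected, the induced $G/\{\pm1\}$-bundle reduces to the identity component $H$ of $G/\{\pm1\}$. By the Hurewicz theorem there is a sphere $\sigma\in\pi_2(M_n)$ on which $w_2(M_n)$ is non-zero. The $H$-bundle is non-trivial over $\sigma$, since it does not lift to $G$ there. As $2\sigma=0$, it determines an element of order two in $\pi_1(H)$.

The kernel of $\pi_1(H)\to\pi_1(H/Z(H))$ is the torsion-free group $\pi_1(Z(H))$, and $H/Z(H)$ is a product of simple groups of adjoint type. So for one of these factors $H_1$, the associated $H_1$-bundle $Q$ determines an element of order two in $\pi_1(H_1)$ over $\sigma$. Thus $H_1$ is classical or of type $E_7$. We can write $H_1=H'/Z'$, where $H'\subset\SU(r)$ is one of
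\[
\SU(r),\qquad\mathrm{Sp}(r/2),\qquad\SO(r),\qquad E_7\subset\SU(56),
\]
and the centre $Z'$ of $H'$ consists of scalar matrices. The obstruction to lifting $Q$ to $H'$ lies in $H^2(M_n;Z')=\mathrm{Hom}(\pi_2(M_n),Z')$.

Suppose that this obstruction is non-zero on some sphere. The group $Z'$ injects into the centre of $\SU(r)$, which is $\pi_1(\PU(r))$. Hence the $\PU(r)$-bundle associated to $Q$ is non-trivial over that sphere. By Lemma \ref{lem:projective}, $2^{\lfloor n/6\rfloor}$ divides $r$. This excludes $E_7$ and gives (b).

If the obstruction vanishes, $Q$ lifts to an $H'$-bundle which is non-trivial over $\sigma$. Then $H'$ is not simply connected, so $H'=\SO(r)$, and we obtain a vector bundle of rank $r$ with $w_2\neq0$. Theorem \ref{thm:main} gives (a).

The last assertions follow because $2^{\lfloor n/6\rfloor}>2n$.
\end{proof}

Call $G$ \emph{universal in dimension $n$} if every closed oriented $n$-manifold admits a $\Spin^G$ structure. By Cohen's theorem, $\Spin(n-\alpha(n))$ is universal in dimension $n$. Theorem \ref{thm:gauge} therefore gives:

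\begin{cor}
Let $n\geq2000$ with $n\equiv1\bmod4$. Among the compact Lie groups which are universal in dimension $n$, the group $\Spin(n-\alpha(n))$ has the smallest rank and the smallest dimension. Every universal group of that dimension is locally isomorphic to it.
\end{cor}

\begin{remark}
The size of $G$ cannot be made up from many small factors. For $n\geq2000$, no group whose simple factors are all exceptional, or classical of rank less than $\lfloor k_n/2\rfloor$, is universal in dimension $n$, however many factors it has.
\end{remark}

\section{An application to real pinor bundles}\label{sec:pinor}

Following \cite{LS}, an \emph{elementary real pinor bundle} on a pseudo-Riemannian manifold $(N,g)$ is a bundle of irreducible real modules over its Clifford bundle. A manifold with no such bundle can still inherit spinors from an ambient space which has one. The next result shows how large that space may have to be.

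\begin{prop}
Let $n\geq2000$, and let $(N,g)$ be a pseudo-Riemannian manifold of any signature which carries an elementary real pinor bundle. Then every immersion of $M_n$ in $N$ has codimension at least $k_n$. The same holds if $N$ admits a $\Spin^r$ structure with $r<k_n$.
\end{prop}

\begin{proof}
In both cases there is a vector bundle $F$ on $N$, of rank less than $k_n$, such that $w_2(N)+w_2(F)$ is a sum of products of classes of degree one. For a $\Spin^r$ structure, $F$ is the auxiliary bundle. For an elementary real pinor bundle, this follows from the obstructions computed in \cite[Section 8]{LS}, where $F$ has rank $0$, $2$ or $3$ according to the signature.

Let $\varphi:M_n\to N$ be an immersion. By Theorem \ref{thm:main}, $\varphi^*F$ is spin. Since $H^1(M_n)=0$, it follows that $\varphi^*w_2(N)=0$. The normal bundle of $\varphi$ therefore has $w_2=w_2(M_n)\neq0$, so its rank is at least $k_n$.
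\end{proof}

A spin manifold with a Riemannian metric carries an elementary real pinor bundle. By Theorem \ref{thm:codim}, the bound in the proposition is therefore optimal when $n\equiv1\bmod4$, and within one of optimal otherwise. Thus the passage from spin structures to the more general Lipschitz structures of \cite{LS} lowers the codimension needed for a general $n$-manifold by at most one.

\section{Relation to other work}\label{sec:relation}

The questions answered in Theorem \ref{thm:codim} are the quantitative forms of Questions 1.1 and 1.2 of Albanese and Milivojevi\'c \cite{AM}. They used rational surgery to prove that $r^+(n)$ is unbounded; see also Lawson's survey \cite{Lawson}. The upper bound $r^+(n)\leq n-\alpha(n)$ is recorded by Artacho and Lawn \cite{AL}. To our knowledge, no lower bound within a constant of it was known.

The number $k_n$ comes from the work of Massey and Peterson \cite{MP} and of Davis and Wilson \cite{DW} on the normal bundle. Their theorem also shows that Theorem \ref{thm:main} is the best possible statement about Stiefel--Whitney classes, since on an orientable manifold the bundle $E=\nu_M$ has $w_i(E)=0$ for all $i>k_n$. The new point here is that the top class survives for every bundle $E$ with the same $w_2$. Closing the gap in the orientable column of Table \ref{table} would require either a different kind of obstruction or an improved upper bound.

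The use of $\Omega^2S^3$ as a normal structure is due to Mahowald \cite{Mahowald} and to Brown and Peterson \cite{BP}. Lemma \ref{lem:length} is a form of the instability argument behind the Brown--Peterson relations among characteristic classes \cite{BPrel}, and we included a direct proof for convenience.

Proposition \ref{prop:acyclic} is an effective form of a theorem of Anderson and Hodgkin \cite{AH}. Far more detailed information is available for $j=2$ \cite{Davis}, but we need a bound which is uniform in $j$ and stable under smash products. The idea of building Eilenberg--MacLane spaces from a single acyclic complex belongs to the theory of cellular spaces \cite{DF}. The resolution in the appendix is the standard one from the theory of $\Gamma$-spaces \cite{Segal,BF}. The use of twisted K-theory to bound the rank of a projective bundle in Lemma \ref{lem:projective} follows Antieau and Williams \cite{AW}.

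\appendix

\section{A resolution by cartesian powers}

For a pointed set $S$, let $\F[S]$ be the vector space with basis $S$ modulo the base point. We apply this functor degreewise to pointed simplicial sets.

\begin{lemma}\label{lem:resolution}
Let $Z$ be a pointed simplicial set. Then $\F[Z]$ is weakly equivalent to a pointed complex with an exhaustive filtration $*=F_{-1}\subset F_0\subset F_1\subset\cdots$ such that $F_c/F_{c-1}\simeq\Sigma^cW_c$, where $W_c$ is a wedge of cartesian powers $Z^r$ with $r\geq1$.
\end{lemma}

\begin{proof}
Let $r_+=\{0,1,\dots,r\}$, pointed by $0$, so that $S^r$ is the set of pointed maps $r_+\to S$. For an endofunctor $\Phi$ of pointed sets with $\Phi(*)=*$, put
\[
(\bot\Phi)(S)=\bigvee_{r\geq1}\Phi(r_+)\wedge S^r .
\]
This is the comonad associated with evaluation at the sets $r_+$. Its counit sends $y\wedge\sigma$ to $\Phi(\sigma)y$.

Take $\Phi=\F[-]$. For $S=r_+$, the augmented simplicial set $(\bot^{\bullet+1}\Phi)(S)\to\Phi(S)$ has an extra degeneracy $y\mapsto y\wedge\mathrm{id}$, so the augmentation is a weak equivalence. Both sides commute with filtered colimits in $S$, so the same holds for every pointed set $S$.

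Applying this in each simplicial degree of $Z$ shows that $\F[Z]$ is weakly equivalent to the realization of the simplicial space
\[
W_c=(\bot^{c+1}\Phi)(Z)=\bigvee_{r\geq1}(\bot^c\Phi)(r_+)\wedge Z^r .
\]
Each $(\bot^c\Phi)(r_+)$ is a pointed set, so $W_c$ is a wedge of cartesian powers of $Z$. The realization is weakly equivalent to the reduced realization formed without degeneracies, and the skeletal filtration of the latter has quotients $\Sigma^cW_c$.
\end{proof}

\end{document}
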